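\documentclass[aps,prd,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\sg}{\bm\sigma}
\newcommand{\ep}{\bm\epsilon}
\newcommand{\vk}{\bm k}
\newcommand{\vq}{\bm q}
\newcommand{\vx}{\bm x}
\newcommand{\xh}{\hat{\bm x}}
\newcommand{\vxi}{\bm\xi}
\newcommand{\dt}{\!\cdot\!}

\begin{document}

\title{Axial transition form factors of octet baryons with the complete quark spectrum in the exchange diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the full two-quark part of the octet axial transition form factors $G_A^{B\to B'}(Q^2)$ at one loop in the perturbative chiral quark model (PCQM). It contains exchange diagrams that earlier PCQM calculations omit. For the Gaussian orbital of the model, all excited and negative-energy intermediate states are summed analytically at every $Q^2$. The new diagrams lower the exchange contribution to the nucleon axial charge from $0.218$ to $0.074$, so excited states are not a small correction. All octet form factors then follow from those for $n\to p$ and $\Lambda\to p$, with no truncation or cutoff. We also derive a sum rule that holds at this order for any confining potential and all $Q^2$. If the strength of meson exchange is calibrated to the $\Delta$--$N$ splitting, the $\Sigma$ and $\Xi$ axial charges agree with lattice QCD within $2\%$.
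\end{abstract}

\maketitle

\section{Introduction}

The axial form factor of the nucleon governs neutron decay and quasielastic neutrino scattering, and it measures how quark spin is distributed in space~\cite{Bernard}. Much less is known for hyperons. Semileptonic decays determine a few axial charges~\cite{PDG}. Lattice QCD has supplied the $\Sigma$ and $\Xi$ charges in the continuum limit~\cite{Savanur,Bali} and, more recently, the $\Lambda\to p$ form factors at physical quark masses~\cite{Bacchio}.

The $Q^2$ dependence across the whole octet has been studied in chiral perturbation theory~\cite{Jiang,Sauerwein}, the chiral quark-soliton model~\cite{Ledwig} and the covariant spectator model~\cite{Ramalho}. A recent relativistic three-quark calculation uses a one-body current and a basis with at most two oscillator quanta~\cite{Ni}. Two-body axial currents have been considered for gluon exchange in the bag model~\cite{Ushio,Hogaasen,Tsushima} and for the nucleon in a constituent quark model~\cite{Barquilla}. Reference~\cite{Chen} discusses vertex and exchange graphs for the nucleon at $Q^2=0$ in a chiral potential model.

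In the perturbative chiral quark model (PCQM)~\cite{Lyubovitskij}, the nucleon axial form factor was calculated in Ref.~\cite{Khos}. The work closest to ours is that of Liu \textit{et al.}~\cite{Liu}, who treated ten octet transitions. They kept ten excited orbitals in the self-energy and vertex diagrams and found their effect to be small. Their only two-quark diagram, however, is a contact term. At the same order, an exchanged meson can excite a quark which the current then returns to the ground state.

Here we include this process and sum it over the entire Dirac spectrum with the method of Dalgarno and Lewis~\cite{DL}. This completes the one-loop calculation of six of the eight independent form factors in terms of the other two. To our knowledge, neither the analytic result, Eq.~(\ref{eq:main}), nor the sum rule, Eq.~(\ref{eq:sumrule}), has been given before. We do not evaluate the one-quark loops. They depend on the cutoff of the model and cancel in every prediction made below.

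Section~\ref{sec:general} derives the structure of the form factors for a general potential, and Sec.~\ref{sec:sum} carries out the sum over states. Section~\ref{sec:num} compares the results with data, and Sec.~\ref{sec:end} gives our conclusions.

\section{\label{sec:general}One-loop form factors in the PCQM}

We start from the pseudoscalar form of the Lagrangian~\cite{Lyubovitskij,Khos},
\begin{equation}\label{eq:L}
\mathcal L=\bar\psi\left[i\gamma^\mu\partial_\mu-\gamma^0V(r)-S(r)\,e^{i\gamma^5\Phi/F}-m_q\right]\psi+\mathcal L_\Phi .
\end{equation}
Here $\Phi=\lambda^b\Phi_b$ is the meson octet, $\mathcal L_\Phi$ is its lowest-order chiral Lagrangian, and $F=88$ MeV. As usual in the PCQM, we keep terms of first order in $1/F^2$ or $m_q$, drop their products, and retain the meson masses in propagators. Isospin is exact and recoil is neglected. The Hamiltonian $H=\bm\alpha\dt\bm p+\beta S+V$ has an isolated ground-state doublet of energy $\mathcal E_0$,
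\begin{equation}
u_0=\begin{pmatrix}g(r)\\ i\sg\dt\xh\,f(r)\end{pmatrix}.
\end{equation}

In the Breit frame the spatial current is $G_A\sg-G_P\,\vq\,(\sg\dt\vq)/4M_B^2$. Hence $G_A$ is measured by a polarization $\ep\perp\vq$. Projecting on transverse components and averaging over the direction of $\vq$ replaces $\bm\Sigma e^{i\vq\cdot\vx}$ by
\begin{equation}\label{eq:A}
\bm{\mathcal A}=j_0(Qr)\,\bm\Sigma+\tfrac12 j_2(Qr)\left[3\xh\,(\xh\dt\bm\Sigma)-\bm\Sigma\right],
\end{equation}
where $\bm\Sigma=\gamma^5\bm\alpha$. The quark operator is $\tau\bm{\mathcal A}$, with $\tau=|u\rangle\langle d|$ for $\Delta S=0$ and $\tau=|u\rangle\langle s|$ for $\Delta S=1$. The contributions fall into the following classes.

\medskip\noindent(a) Meson current

The mesonic part of the current is $F\partial\Phi+O(\Phi^2\partial\Phi/F)$. At our order, two fields in the cubic term must be contracted with each other. Both terms are then gradients, so neither contributes to $G_A$.

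\medskip\noindent(b) One-quark diagrams

These are the three-quark core, the mass insertion, and the self-energy, tadpole, vertex and counterterm diagrams. Rotational and isospin invariance fix their sum to be
\begin{equation}\label{eq:one}
O_{\Delta S}(Q^2)\,\bm{\mathcal O},\qquad \bm{\mathcal O}=\sum_j\tau_j\sg_j .
\end{equation}
There are two functions, $O_0$ and $O_1$, however the loops are regularized.

\medskip\noindent(c) Exchange within the ground orbital

Let $V_a=\sum_jV_a^{(j)}$ be the coupling to a real meson mode of frequency $\omega_a$, projected on the ground orbital. Including the normalization of the state, second-order perturbation theory changes $\bm{\mathcal O}$ by
\begin{equation}
\sum_a\frac{V_a\bm{\mathcal O}V_a-\frac12\{V_a^2,\bm{\mathcal O}\}}{\omega_a^2}
=-\sum_a\frac{[V_a,[V_a,\bm{\mathcal O}]]}{2\omega_a^2}.
\end{equation}
This double commutator is familiar from the $1/N_c$ expansion~\cite{DM}. It is a one-quark operator, so all two- and three-quark terms of this class cancel. States of the $\bm{56}$-plet do not mix, because spin, isospin and strangeness label them uniquely.

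\medskip\noindent(d) Exchange with an excited quark

In the remaining diagrams the current acts on quark 1, which exchanges a meson with quark 2. Quark 2 has a single vertex and keeps its energy, so the meson field is static. Quark 1 feels the perturbation
\begin{equation}\label{eq:pert}
\Omega_\Phi\; i\beta\gamma^5\,(\sg_2\dt\xh)\,W_\Phi(r),\qquad
\Omega_\Phi=\sum_{b\in\Phi}\lambda_1^b\lambda_2^b ,
\end{equation}
where $\Phi=\pi,K,\eta$ and $W_\Phi$ is $S/F$ times the radial profile of the field. Quark 1 propagates with
\begin{equation}
\mathcal G=\sum_{\alpha\ne0}\frac{|u_\alpha\rangle\langle u_\alpha|}{\mathcal E_\alpha-\mathcal E_0},
\end{equation}
where the sum includes negative energies and any continuum.

Parity and angular momentum allow only $s_{1/2}$ and $d_{3/2}$ waves in $\mathcal G\bm{\mathcal A}u_0$. Therefore
\begin{equation}\label{eq:chi}
\mathcal G\bm{\mathcal A}u_0=
\begin{pmatrix}\varphi_1\sg+\varphi_2\,\xh\,(\sg\dt\xh)\\ i\varphi_3\,\xh+\varphi_4\,\xh\times\sg\end{pmatrix}.
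\end{equation}
The $\varphi_i(r)$ are real because the radial Dirac equations are real. Multiplying out the spinors gives
\begin{equation}\label{eq:K}
\bm{\mathcal K}_\Phi\equiv-\langle u_0|\bm{\mathcal A}\,\mathcal G\,i\beta\gamma^5(\sg_2\dt\xh)W_\Phi|u_0\rangle
=-X_\Phi\,\sg_2+iY_\Phi\,\sg_2\times\sg_1 ,
\end{equation}
with
\begin{equation}\label{eq:XY}
X_\Phi=-\frac13\int\! d^3x\,W_\Phi\left[(\varphi_1+\varphi_2)f+\varphi_3g\right],\qquad
Y_\Phi=\frac13\int\! d^3x\,W_\Phi\,(\varphi_1f+\varphi_4g).
\end{equation}
Adding the opposite ordering of the two vertices, we obtain the complete two-quark operator,
\begin{equation}\label{eq:two}
\sum_{j\ne k}\sum_\Phi\Big(-X_\Phi\{\tau_j,\Omega_\Phi\}\,\sg_k+iY_\Phi[\tau_j,\Omega_\Phi]\,\sg_k\times\sg_j\Big).
\end{equation}
The same perturbation shifts the energy of a pair by $-C_\Phi\Omega_\Phi\,\sg_1\dt\sg_2$, where $C_\Phi=\frac23\int d^3x\,W_\Phi gf$.

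References~\cite{Khos,Liu} use the derivative coupling. For a static field the two couplings are related by
\begin{equation}\label{eq:ward}
\frac{iS\beta\gamma^5\Phi}{F}=-\frac{\bm\Sigma\dt\bm\nabla\Phi}{2F}+\frac{i}{2F}\,[H,\gamma^5\Phi].
\end{equation}
In Eq.~(\ref{eq:K}) the commutator cancels the energy denominator. It leaves a contact term $Y_\Phi^c$, which is the exchange diagram of those papers. The gradient term supplies $X_\Phi$ and $Y_\Phi-Y_\Phi^c$, which they omit. The four-quark counterterm of Ref.~\cite{Lyubovitskij} is matched only to the ground-state energy and does not cancel these terms. They are required if the two equivalent forms of the Lagrangian are to give the same form factor.

\medskip\noindent(e) Gluon exchange

Gluon exchange is not part of Eq.~(\ref{eq:L}), but it can be added with no new sum over states. The color-electric part only shifts $V$. The magnetic part has the form $\frac12\bm\alpha\dt(\sg_2\times\xh)W_g(r)$ and shifts the pair energy by $+C_g\,\sg_1\dt\sg_2$, with $C_g=\frac23\int d^3x\,W_ggf$.

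By Eq.~(\ref{eq:chi}), the spin-independent part of $(\mathcal G\mathcal A_iu_0)^\dagger\alpha_lu_0$ is $(\varphi_1f+\varphi_4g)\epsilon_{ijl}\hat x_j$. The rest is anti-Hermitian and cancels between the two orderings. Gluon exchange thus adds a term to Eq.~(\ref{eq:two}) with $\Omega_g=1$ and
\begin{equation}\label{eq:gluon}
X_g=Y_\Phi\big|_{W_\Phi\to W_g}.
\end{equation}

\medskip
We now project on baryon states. A quark pair is of type $(\ell\ell)_1$, $(\ell\ell)_0$, $(\ell s)_1$, $(\ell s)_0$ or $(ss)_1$, where $\ell=u,d$ and the subscript is the spin. In this order the eigenvalues of $\Omega_\Phi$ are
\begin{equation}
\Omega_\pi=(1,-3,0,0,0),\quad \Omega_K=(0,0,2,-2,0),\quad \Omega_\eta=\tfrac13(1,1,-2,-2,4).
\end{equation}
Define $\bm o_\pm=\frac12(\tau_1\pm\tau_2)(\sg_1\pm\sg_2)$. The operator $\bm o_+$ connects spin triplets, while $\bm o_-$ connects a triplet with a singlet. We have $\tau_1\sg_1+\tau_2\sg_2=\bm o_++\bm o_-$ and $\tau_1\sg_2+\tau_2\sg_1=\bm o_+-\bm o_-$. Also $i\sg_2\times\sg_1=(\sg_1-\sg_2)P_\sigma$, where $P_\sigma$ exchanges the spins. For one pair, the matrix element of Eq.~(\ref{eq:two}) is therefore that of $\tau_1\sg_1+\tau_2\sg_2$ multiplied by
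\begin{equation}\label{eq:pair}
\begin{cases}
-X\,(\Omega_{\rm in}+\Omega_{\rm out}), & \text{spin }1\to1,\\
X\,(\Omega_{\rm trip}+\Omega_{\rm sing})+2Y(\Omega_{\rm trip}-\Omega_{\rm sing}), & \text{spin }1\leftrightarrow0 .
\end{cases}
\end{equation}

Write an octet state as $(\phi_1\chi_1+\phi_0\chi_0)/\sqrt2$, with the usual mixed-symmetry flavor and spin functions labeled by the spin of the pair $(12)$. Let $c_1^{BB'}=\langle B'\!\uparrow|\mathcal O_z|B\!\uparrow\rangle$. Each pair transition enters with the weight
\[
\frac{3}{c_1^{BB'}}\,\langle\phi'_a|\tau_1|\phi_b\rangle\,\langle\chi_a|\sigma_{1z}|\chi_b\rangle ,
\]
where the flavor overlap is restricted to the given pair type. The spin factor is $2/3$ for $1\to1$ and $-1/\sqrt3$ for $1\leftrightarrow0$. For $\Lambda\to p$, for example, the flavor factors for $1\to1$, $1\to0$ and $0\to1$ are $\sqrt6/4$, $-\sqrt2/4$ and $-\sqrt2/4$.

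Multiplying the weights by Eq.~(\ref{eq:pair}) gives
\begin{equation}\label{eq:G}
G_A^{B\to B'}=c_1^{BB'}\left[O_{\Delta S}+\delta^{BB'}\right],\qquad
\delta^{BB'}=\sum_\Phi\left(x_\Phi X_\Phi+y_\Phi Y_\Phi\right)+x_gX_g ,
\end{equation}
with the constants of Table~\ref{tab:const}. By isospin, the form factors for $\Sigma^0\to p$ and $\Xi^-\to\Sigma^0$ are $1/\sqrt2$ times those for $\Sigma^-\to n$ and $\Xi^0\to\Sigma^+$.

\begin{table}[t]
\caption{\label{tab:const}Pair weights and the constants of Eq.~(\ref{eq:G}). For $\Delta S=0$ the weights refer to $(\ell\ell)_1\to(\ell\ell)_1$, $(\ell s)_1\to(\ell s)_1$, $(\ell\ell)_1\leftrightarrow(\ell\ell)_0$, $(\ell s)_1\leftrightarrow(\ell s)_0$. For $\Delta S=1$ they refer to $(\ell s)_1\to(\ell\ell)_1$, $(ss)_1\to(\ell s)_1$, $(\ell s)_1\to(\ell\ell)_0$, $(\ell s)_0\to(\ell\ell)_1$, $(ss)_1\to(\ell s)_0$. The signs of $c_1$ follow Ref.~\cite{Liu}.}
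\begin{ruledtabular}
\begin{tabular}{lccccccccc}
 & $c_1$ & Weights & $x_\pi$ & $x_K$ & $x_\eta$ & $y_\pi$ & $y_K$ & $y_\eta$ & $x_g$\\ \hline
$n\to p$ & $\frac53$ & $\frac45,0,\frac65,0$ & $-4$ & $0$ & $\frac4{15}$ & $\frac{48}5$ & $0$ & $0$ & $\frac45$\\
$\Sigma^-\to\Sigma^0$ & $\frac{\sqrt8}3$ & $1,\frac14,0,\frac34$ & $-2$ & $-1$ & $-\frac43$ & $0$ & $6$ & $0$ & $-1$\\
$\Xi^-\to\Xi^0$ & $-\frac13$ & $0,-1,0,3$ & $0$ & $4$ & $-\frac{16}3$ & $0$ & $24$ & $0$ & $8$\\
$\Sigma^+\to\Lambda$ & $\frac{\sqrt6}3$ & $0,\frac12,1,\frac12$ & $-2$ & $-2$ & $\frac23$ & $8$ & $4$ & $0$ & $2$\\ \hline
$\Lambda\to p$ & $\frac{\sqrt6}2$ & $1,0,\frac12,\frac12,0$ & $-2$ & $-2$ & $0$ & $4$ & $4$ & $0$ & $0$\\
$\Sigma^-\to n$ & $\frac13$ & $-1,0,\frac32,\frac32,0$ & $-2$ & $2$ & $-\frac43$ & $12$ & $12$ & $0$ & $8$\\
$\Xi^0\to\Sigma^+$ & $\frac53$ & $\frac25,\frac25,0,\frac35,\frac35$ & $\frac15$ & $-4$ & $\frac1{15}$ & $\frac65$ & $\frac{24}5$ & $\frac{18}5$ & $\frac45$\\
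$\Xi^-\to\Lambda$ & $-\frac1{\sqrt6}$ & $0,2,1,0,-1$ & $-3$ & $0$ & $-\frac73$ & $6$ & $0$ & $-6$ & $-4$
\end{tabular}
\end{ruledtabular}
\end{table}

Taking $n\to p$ or $\Lambda\to p$ as the reference transition eliminates the one-quark loops:
\begin{equation}\label{eq:pred}
\frac{G_A^{B\to B'}(Q^2)}{c_1^{BB'}}=\frac{G_A^{\rm ref}(Q^2)}{c_1^{\rm ref}}+\delta^{BB'}(Q^2)-\delta^{\rm ref}(Q^2).
\end{equation}

One combination is independent of the potential as well. Multiply $G_A/c_1$ in the first six rows of Table~\ref{tab:const} by $25,-56,25,6,36,-36$ and add. The functions $O_0$ and $O_1$ cancel, and so does each of the last seven columns. Thus, at every $Q^2$,
\begin{equation}\label{eq:sumrule}
5G_A^{n\to p}-14\sqrt2\,G_A^{\Sigma^-\to\Sigma^0}-25G_A^{\Xi^-\to\Xi^0}
+\sqrt6\,G_A^{\Sigma^+\to\Lambda}+4\sqrt6\,G_A^{\Lambda\to p}=36\,G_A^{\Sigma^-\to n}.
\end{equation}
This holds for any $S$, $V$ and meson masses, with or without gluon exchange.

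There is an independent test of the table. Jiang and Tiburzi~\cite{Jiang} showed that the combination
\[
\Delta g=2G_A^{n\to p}+2G_A^{\Xi^0\to\Sigma^+}-G_A^{\Sigma^-\to n}-\sqrt2\,G_A^{\Sigma^-\to\Sigma^0}
-\sqrt6\,\big(G_A^{\Lambda\to p}+G_A^{\Sigma^+\to\Lambda}\big)
\]
receives no contribution from $SU(3)$-symmetric terms or from terms linear in the quark masses. Table~\ref{tab:const} gives
\begin{equation}
\Delta g=\tfrac23(X_\pi-4X_K+3X_\eta)+4(Y_\pi-4Y_K+3Y_\eta),
\end{equation}
which has the required Gell-Mann--Okubo form.

For $\Delta S=0$, our $y_\Phi$ equal the constants $2c_{5,6,7}/c_1$ of Ref.~\cite{Liu}. For $\Delta S=1$ there are two differences. First, the $\Sigma^-\to n$ row of that paper exceeds its isospin value by a factor $\sqrt2$. Second, it has no pion exchange, and only the sum $y_\pi+y_K+y_\eta$ agrees with ours. After the isospin correction its constants give $\Delta g=16Y^c_\pi-40Y^c_K+24Y^c_\eta$, which fails the test.

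\section{\label{sec:sum}Summation of the quark spectrum}

We take the Gaussian orbital of the PCQM~\cite{Lyubovitskij}, with parameters $\rho$ and $R$, and set $R=1$. It is the exact ground state for
\begin{equation}
H-\mathcal E_0=\begin{pmatrix}\rho(r^2-3)&\sg\dt\bm p\\ \sg\dt\bm p&-1/\rho\end{pmatrix},\qquad
S=\frac{1-3\rho^2+\rho^2r^2}{2\rho}.
\end{equation}
Explicitly, $u_0=\nu^{-1/2}T|0\rangle$, where $T=(1,\ \rho\,\sg\dt\bm p)^{\rm T}$ and $|0\rangle=\pi^{-3/4}e^{-r^2/2}$. We abbreviate
\begin{equation}
\nu=1+\tfrac32\rho^2,\qquad \mu=1-\tfrac12\rho^2,\qquad t=\tfrac14Q^2,\qquad \mu_Q=\mu+\rho^2t .
\end{equation}

Consider $(H-\mathcal E_0)\chi=s$ with $s\perp u_0$, and denote upper and lower components by $\pm$. The lower equation gives $\chi_-=\rho(\sg\dt\bm p\,\chi_+-s_-)$. The upper equation becomes $2\rho\hat N\chi_+=T^\dagger s$, where $\hat N=(p^2+r^2-3)/2$ counts oscillator quanta. It is solvable because $T^\dagger s\perp|0\rangle$. For any $s'\perp u_0$ it follows that
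\begin{equation}\label{eq:res}
\langle s'|\mathcal G|s\rangle=\frac1{2\rho}\langle T^\dagger s'|\hat N^{-1}|T^\dagger s\rangle-\rho\,\langle s'_-|s_-\rangle .
\end{equation}
This identity accounts for every intermediate state.

To evaluate it, write states as functions of $\vxi=i\bm a^\dagger/\sqrt2$ acting on $|0\rangle$, where $\bm a^\dagger$ is the oscillator creation operator. Then
\begin{equation}
\vxi^\dagger=\tfrac12\bm\partial,\quad \bm p=\vxi+\tfrac12\bm\partial,\quad \hat N=\vxi\dt\bm\partial,\quad
e^{i\vk\cdot\vx}=e^{-k^2/4}e^{\vk\cdot\vxi}e^{-\vk\cdot\bm\partial/2}.
\end{equation}
In particular, $\langle\Psi|e^{\vk\cdot\vxi}\rangle=\Psi^\dagger(\vk/2)$. If $\Psi(0)=0$, then $\hat N^{-1}\Psi=\int_0^1dz\,\Psi(z\vxi)/z$.

Let $s$ and $s'$ be the parts of $-\beta\gamma^5e^{i\vk\cdot\vx}u_0$ and $\bm\Sigma\dt\ep\,e^{i\vq\cdot\vx}u_0$ orthogonal to the ground doublet. Using $T^\dagger T|0\rangle=(\nu+\rho^2\xi^2)|0\rangle$ and $\ep\dt\vq=0$, we find
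\begin{align}
\sqrt\nu\,T^\dagger s&=\rho\,e^{-k^2/4}\big(e^{\vk\cdot\vxi}-1-\rho^2\xi^2/\nu\big)\,\sg\dt\vk, &
\sqrt\nu\,T^\dagger s'&=e^{-t}\,\Psi,\nonumber\\
\sqrt\nu\,s_-&=e^{-k^2/4}\big(e^{\vk\cdot\vxi}-\rho^2\,\sg\dt\vxi\;\sg\dt\vk/\nu\big), &
\sqrt\nu\,s'_-&=\rho\,e^{-t}\,\Theta,
\end{align}
where
\begin{align}
\Psi={}&e^{\vq\cdot\vxi}\Big\{\mu_Q\,\sg\dt\ep+\rho^2\big[2\,\ep\dt\vxi\;\sg\dt\vxi-\xi^2\sg\dt\ep+i\vq\dt(\ep\times\vxi)\big]\Big\}
-\mu_Q\Big(1+\frac{\rho^2\xi^2}{\nu}\Big)\sg\dt\ep,\nonumber\\
\Theta={}&e^{\vq\cdot\vxi}\,\sg\dt\ep\;\sg\dt(\vxi-\vq/2)-\frac{\mu_Q}{\nu}\,\sg\dt\vxi\;\sg\dt\ep .
\end{align}
The subtracted terms contain the core form factor, $e^{-t}(\mu+\rho^2t)/\nu$. The core formulas of Refs.~\cite{Khos,Liu} correspond instead to $\ep\parallel\vq$, which admixes $G_P$ and gives $e^{-t}(\mu-\rho^2t)/\nu$ for this orbital.

For $\mathcal M=\langle s'|\mathcal G|s\rangle$, Eq.~(\ref{eq:res}) becomes
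\begin{align}
2\nu e^{t+k^2/4}\mathcal M={}&\Big[\int_0^1\frac{dz}{z}\Psi^\dagger(z\vk/2)-\frac{\rho^2}{8\nu}\,\partial^2\Psi^\dagger(0)\Big]\sg\dt\vk\nonumber\\
&-2\rho^2\Theta^\dagger(\vk/2)+\frac{\rho^4}{\nu}\,\partial_j\Theta^\dagger(0)\,\sigma_j\,\sg\dt\vk .
\end{align}
The derivatives at the origin are
\[
\partial^2\Psi^\dagger(0)=\big[\mu_Q(4t-6\rho^2/\nu)-2\rho^2\big]\sg\dt\ep,\qquad
\partial_j\Theta^\dagger(0)\sigma_j=(2t-1-3\mu_Q/\nu)\,\sg\dt\ep .
\]
Put $\zeta=\vq\dt\vk/2$, $J_0=\int_0^1dz\,(e^{z\zeta}-1)/z$, and $J_n=\int_0^1dz\,z^{n-1}e^{z\zeta}$ for $n=1,2$. Collecting terms,
\begin{equation}\label{eq:M}
2\nu e^{t+k^2/4}\mathcal M=a\,\sg\dt\ep\;\sg\dt\vk+b\,\sg\dt\vk\;\sg\dt\ep+\rho^2e^\zeta\,\sg\dt\vq\;\sg\dt\ep
-\tfrac i2\rho^2J_1\,\vq\dt(\ep\times\vk)\,\sg\dt\vk,
\end{equation}
with
\begin{gather}
a=\mu_QJ_0-\frac{\rho^2\mu_Qk^2}{8\nu}+h,\qquad b=\rho^2\Big(\frac{k^2J_2}{4}-e^\zeta\Big),\nonumber\\
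h=\frac{\rho^2}{\nu}\Big[\mu_Q\Big(1-\frac t2-\frac{9\rho^2}{4\nu}\Big)+\rho^2\Big(2t-\frac34\Big)\Big].
\end{gather}

Next we integrate over the field of quark 2. Write $(\sg_2\dt\xh)W=-i\int_k e^{i\vk\cdot\vx}\,\sg_2\dt\vk\,w(k)$, where $\int_k=\int d^3k/(2\pi)^3$. Equation~(\ref{eq:K}) is then the vector part of $\int_k w\,\mathcal M\,\sg_2\dt\vk$.

Choose $\vq$ along $z$ and $\ep$ along $x$. Three spin structures survive the azimuthal integration: $\sigma_{2x}$, $(\sg_2\times\sg_1)_x$ and $\sigma_{1y}\sigma_{2z}+\sigma_{1z}\sigma_{2y}$. The last one contains the whole $J_1$ term. It has rank two and vanishes between spin-$\frac12$ baryons. The first two give
\begin{align}
X&=-\frac{e^{-t}}{2\nu}\int_k e^{-k^2/4}\,w\,k_x^2\,(a+b),\nonumber\\
Y&=\frac{e^{-t}}{4\nu}\int_k e^{-k^2/4}\,w\left[(k_y^2+k_z^2)(a-b)-2\rho^2\zeta e^\zeta\right].
\end{align}

We expand in $\zeta$. The angular averages of $\hat k_z^{2m}$ and $\hat k_x^2\hat k_z^{2m}$ are $1/(2m+1)$ and $1/[(2m+1)(2m+3)]$. In terms of the moments
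\begin{equation}
w_m=\frac{1}{(2m+3)(2m+1)!}\int_k k^{2m+2}e^{-k^2/4}\,w(k),
\end{equation}
we arrive at our main result:
\begin{equation}\label{eq:main}
\boxed{\begin{aligned}
X(Q^2)&=-\frac{e^{-t}}{2\nu}\sum_{m=0}^\infty(a_m+b_m)\,t^m,\\
Y(Q^2)&=\frac{e^{-t}}{2\nu}\sum_{m=0}^\infty\left[(m+1)(a_m-b_m)-\rho^2t\,w_m\right]t^m,
\end{aligned}}
\end{equation}
where
\begin{equation}
a_0=hw_0-\frac{5\rho^2\mu_Q}{4\nu}w_1,\qquad a_{m\ge1}=\frac{\mu_Qw_m}{2m},\qquad
b_m=\rho^2\Big(\frac{2m+5}{4}w_{m+1}-w_m\Big).
\end{equation}
The energy coefficient is $C=\rho w_0/\nu$.

It remains to find the moments. The meson field obeys $(M_\Phi^2-\nabla^2)\Phi_b=-\lambda_2^b\,\bm\nabla\dt(u_0^\dagger\bm\Sigma u_0)/2F$. Hence $\vk\,w=S\,\vk\,v$, where $r^2\to-\nabla_k^2$ in $S$ and
\begin{equation}
v(k)=\frac{(\mu-\rho^2k^2/4)\,e^{-k^2/4}}{2\nu F^2(k^2+M_\Phi^2)} .
\end{equation}
Define $v_m$ in the same way as $w_m$, with $v_{-1}=0$. Two integrations by parts give
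\begin{gather}
w_m=\frac1{2\rho}\Big[(\mu+2m\rho^2)v_m-\rho^2v_{m-1}-\tfrac12\rho^2(m+1)(2m+5)v_{m+1}\Big],\nonumber\\
v_m=\frac{\mu I_{m+2}-\rho^2I_{m+3}/4}{4\pi^2\nu F^2(2m+3)(2m+1)!}.
\end{gather}
Here $I_j=\int_0^\infty dk\,k^{2j}e^{-k^2/2}/(k^2+M_\Phi^2)$, so that
\begin{equation}
I_0=\frac{\pi}{2M_\Phi}e^{M_\Phi^2/2}\,\mathrm{erfc}\frac{M_\Phi}{\sqrt2},\qquad
I_{j+1}=\sqrt{\frac\pi2}\,(2j-1)!!-M_\Phi^2I_j .
\end{equation}
The moments fall like $1/(2^mm!)$ times a power of $m$. The series therefore converge for every $Q^2$.

The contact and gluon terms follow from
$\langle u_0|\bm\alpha\,e^{i\bm l\cdot\vx}|u_0\rangle=i(\rho/\nu)e^{-l^2/4}\,\sg\times\bm l$.
The contact kernel is $-\frac12\int_k v\,\langle\bm\alpha\dt\ep\,e^{i(\vk-\vq)\cdot\vx}\rangle\,\sg_2\dt\vk$. A massless gluon has $w\propto e^{-k^2/4}/k^2$. The same averages then give
\begin{equation}
Y^c=\frac{\rho\,e^{-t}}{2\nu}\sum_{m=0}^\infty(m+1-t)\,v_mt^m,\qquad
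w_m^{g}=\frac{\nu C_g}{\rho}\,\frac{3}{(2m+3)\,2^m\,m!}.
\end{equation}

We note three checks. For constant $\Phi$, Eq.~(\ref{eq:ward}) requires $S\mathcal M|_{\vk=0}=(\rho/2\nu)e^{-t}\,\sg\dt\vq\;\sg\dt\ep$, and Eq.~(\ref{eq:M}) satisfies this for all $Q$. The value $16Y_\pi^c(0)$ equals the exchange term in Eq.~(44) of Ref.~\cite{Khos} at $Q^2=0$. Finally, $-15C_\pi$ equals the pion-exchange shift of the nucleon mass in Ref.~\cite{Lyubovitskij}.

\section{\label{sec:num}Numerical results and discussion}

We use the standard values $\rho^2=2/13$ and $R=0.6$ fm~\cite{Khos}, with $M_{\pi,K,\eta}=140$, $495$ and $548$ MeV. At $Q^2=0$, Eq.~(\ref{eq:main}) reduces to
\begin{equation}
X(0)=\frac{71w_0-40w_1}{2048},\qquad Y(0)=\frac{185w_0-280w_1}{2048}.
\end{equation}
Table~\ref{tab:XY} follows from the formulas above by direct substitution.

\begin{table}[t]
\caption{\label{tab:XY}Moments and exchange functions in units of $10^{-3}$. The argument is $t$ and a prime denotes $d/dt$. The point $t=1$ is $Q^2=0.43$ GeV$^2$. The gluon row uses $C_g=31.7$ MeV and Eq.~(\ref{eq:gluon}).}
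\begin{ruledtabular}
\begin{tabular}{lcccccccccc}
 & $w_0$ & $w_1$ & $w_2$ & $X(0)$ & $X'(0)$ & $X(1)$ & $Y(0)$ & $Y'(0)$ & $Y(1)$ & $Y^c(0)$\\ \hline
$\pi$ & 88.48 & 16.55 & 1.84 & 2.744 & $-4.66$ & $0.20$ & 5.730 & $-3.74$ & 3.02 & 13.63\\
$K$ & 45.71 & 12.20 & 1.62 & 1.346 & $-2.83$ & $-0.16$ & 2.461 & $0.21$ & 2.09 & 7.25\\
$\eta$ & 41.39 & 11.42 & 1.55 & 1.212 & $-2.61$ & $-0.17$ & 2.177 & $0.41$ & 1.95 & 6.59\\
$g$ & 302.8 & 90.8 & 16.2 & 14.93 & $6.46$ & $15.66$ & & & &
\end{tabular}
\end{ruledtabular}
\end{table}

For $n\to p$ the contact diagram gives $16Y^c_\pi(0)=0.218$. This is close to the $0.227$ implied by the tables of Ref.~\cite{Liu}, which uses a Cornell-like potential. The complete meson-exchange contribution is
\begin{equation}
\tfrac53\,\delta^{np}(0)=0.074 .
\end{equation}
The omitted diagrams thus contribute $-0.144$. This is four times the entire excited-state effect, $-0.036$, found in Ref.~\cite{Liu}.

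The cancellation is not special to our parameters. For the pion, $Y(0)/Y^c(0)=0.42$. The ratio is $0.41$ if $\rho^2$ is raised to $0.3625$, which reproduces the core charge $0.884$ of Ref.~\cite{Liu}. In the nonrelativistic limit $\rho\to0$, Eq.~(\ref{eq:main}) gives $Y(0)/Y^c(0)=1-I_3/8I_2$. This lies between $3/8$ and $5/8$ for every meson mass, because $I_3/I_2$ rises from $3$ to $5$ with $M_\Phi$.

The same interactions determine the mass splitting,
\begin{equation}
M_\Delta-M_N=12C_\pi-2C_\eta+6C_g .
\end{equation}
Mesons supply $102.6$ MeV of the observed $293$ MeV. We therefore consider three cases:
\begin{itemize}
\item[A.] The PCQM as it stands, with no gluon exchange.
\item[B.] The PCQM with gluon exchange supplying the rest of the splitting.
\item[C.] Meson exchange alone, multiplied by $293/102.6=2.86$ to give the whole splitting, in the spirit of Glozman and Riska~\cite{GR}. This is a phenomenological calibration and does not follow from Eq.~(\ref{eq:L}).
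\end{itemize}

Table~\ref{tab:g} shows the axial charges from Eq.~(\ref{eq:pred}). Experiments quote $g_1/f_1$, which we convert using the $SU(3)$ values of the vector charge $f_1$. For $\Lambda\to p$ and $\Xi^-\to\Lambda$ this requires a factor $\sqrt{3/2}$, which is missing from the comparison in Ref.~\cite{Liu}.

\begin{table}[t]
\caption{\label{tab:g}Axial charges $g_A^{B\to B'}$. Square brackets mark inputs. The $\Sigma^-\to n$ entry of Ref.~\cite{Liu} has been divided by $\sqrt2$. The column ``Shifted'' adjusts the one-quark terms of Ref.~\cite{Liu} to our two inputs. The second and third data entries are lattice values~\cite{Savanur}. The others are experimental~\cite{PDG}, with $\Sigma\to\Lambda$ inferred from the $\Sigma^-$ decay rate.}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
 & Ref.~\cite{Liu} & Shifted & A & B & C & Data\\ \hline
$n\to p$ & 1.265 & [1.276] & [1.276] & [1.276] & [1.276] & 1.2756(13)\\
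$\Sigma^-\to\Sigma^0$ & 0.635 & 0.641 & 0.686 & 0.660 & 0.619 & 0.630(12)\\
$\Xi^-\to\Xi^0$ & $-0.276$ & $-0.278$ & $-0.260$ & $-0.295$ & $-0.268$ & $-0.2703(49)$\\
$\Sigma^+\to\Lambda$ & 0.629 & 0.634 & 0.628 & 0.643 & 0.634 & 0.60(2)\\ \hline
$\Lambda\to p$ & 0.758 & [0.879] & [0.879] & [0.879] & [0.879] & 0.879(18)\\
$\Sigma^-\to n$ & 0.252 & 0.285 & 0.262 & 0.302 & 0.305 & 0.340(17)\\
$\Xi^0\to\Sigma^+$ & 1.044 & 1.209 & 1.192 & 1.212 & 1.183 & 1.22(5)\\
$\Xi^-\to\Lambda$ & $-0.229$ & $-0.269$ & $-0.287$ & $-0.263$ & $-0.276$ & $-0.31(6)$
\end{tabular}
\end{ruledtabular}
\end{table}

Case A is $9\%$ too high for $\Sigma^-\to\Sigma^0$ and $23\%$ too low for $\Sigma^-\to n$. The good $\Sigma$ charge of the truncated calculation therefore does not survive once the missing diagrams are added. Case B improves both numbers but overshoots the $\Xi$ charge.

Case C lies within one standard deviation of four of the six predicted values and within about two of the others. The new diagrams are essential for this agreement. With the contact term alone, the same calibration would give $0.49$ and $-0.30$ for the $\Sigma$ and $\Xi$ charges. Within this model and at this order, the charges favor a hyperfine interaction dominated by meson exchange.

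The sum rule can be tested without choosing a case or a potential. Inserting the first five data entries into Eq.~(\ref{eq:sumrule}) gives
\begin{equation}
g_A^{\Sigma^-\to n}=0.30(1).
\end{equation}
This is about two standard deviations below the measured $0.340(17)$. A physical-point lattice calculation of $\Sigma^-\to n$ would make the test sharper.

The exchange terms also give the transitions different shapes. Their mean square axial radii are $-\frac32R^2\,d\ln G_A/dt$ at $t=0$. As an illustration, set both reference radii to the core value $0.45$ fm$^2$. For cases (A, B, C), Eq.~(\ref{eq:pred}) and Table~\ref{tab:XY} then give, in fm$^2$,
\begin{align}
\Xi^-\to\Xi^0&:\ (0.42,\ 0.34,\ 0.38),\nonumber\\
\Sigma^-\to n&:\ (0.44,\ 0.35,\ 0.41),\\
\Xi^-\to\Lambda&:\ (0.46,\ 0.53,\ 0.49).\nonumber
\end{align}
The other three radii stay between $0.43$ and $0.48$ fm$^2$. In all three cases $\Xi^-\to\Xi^0$ and $\Sigma^-\to n$ start to fall more slowly than their reference form factors, and $\Xi^-\to\Lambda$ starts to fall faster.

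\section{\label{sec:end}Summary and conclusions}

We have obtained the complete one-loop two-quark contribution to the octet axial transition form factors in the PCQM. For the Gaussian orbital, Eq.~(\ref{eq:main}) sums the full Dirac spectrum at every $Q^2$, for both meson and gluon exchange. The previously omitted diagrams cancel two thirds of the contact contribution to the nucleon axial charge. For a general potential, the form factors obey the sum rule~(\ref{eq:sumrule}).

The calculation has definite limits. The $n\to p$ and $\Lambda\to p$ form factors are inputs. Recoil, center-of-mass motion and strange-mass corrections to the orbitals in the exchange diagrams are neglected, and we have not assigned them an error. With $F=88$ MeV the completed model underestimates both the $\Delta$--$N$ splitting and the departure of the axial charges from $SU(6)$. A single enhancement of meson exchange, fixed by the splitting, largely removes the discrepancy in the charges as well.

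\end{document}
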